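\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\pname}[1]{\textsc{#1}}
\newcommand{\bigO}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\cA}{\mathcal{A}}

\title{Equitable Coloring in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is equitable if the sizes of its color classes differ by at most one.
By the Hajnal--Szemer\'edi theorem, every graph of maximum degree less than $k$ has an equitable $k$-coloring.
The best known time bound for finding one is $\bigO{kn^2}$, due to Kierstead, Kostochka, Mydlarz, and Szemer\'edi [Combinatorica, 2010].
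We give a Las Vegas algorithm that finds such a coloring in expected time $\bigO{n + m\log k\log n}$ on graphs with $n$ vertices and $m$ edges.
It uses no extra colors and balances the classes exactly.
The main step extends a partial coloring with $t$ uncolored vertices by one vertex in expected time $\bigO{(nk/t)\log k}$.
As a consequence, for every $r$ dividing $n$, a $K_r$-factor of a graph of minimum degree at least $(1-1/r)n$ can be found in expected time $\bigO{n^2\log^2 n}$.
\end{abstract}

\section{Introduction}

\pname{Equitable Coloring} asks whether the vertices of a graph can be split into $k$ independent sets that are as equal in size as possible.
It models the even distribution of conflicting tasks~\cite{meyer,baker}, and it stays hard on very restricted inputs.
The problem is solvable in polynomial time for each fixed treewidth~\cite{bodlaender} and is fixed-parameter tractable under vertex cover~\cite{fiala}, but it is W[1]-hard under treewidth and number of colors~\cite{fellows}.
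Gomes, Guedes, and dos Santos~\cite{gomes} classified it under many other structural parameters and asked for faster algorithms for its tractable cases.

The central tractable case is the one where $k$ exceeds the maximum degree $\Delta$.
Hajnal and Szemer\'edi~\cite{hs}, confirming a conjecture of Erd\H{o}s, proved that an equitable $k$-coloring then always exists.
Both the algorithm of~\cite{gomes} for distance to short paths and its kernel for max leaf number rely on this theorem; see the survey~\cite{survey} for many other uses.
The original proof is not efficient.
Polynomial-time algorithms were found much later by Kierstead and Kostochka~\cite{kk} and, independently, by Mydlarz and Szemer\'edi.
The four authors then obtained the bound $\bigO{kn^2}$~\cite{kkms}, which to our knowledge has not been improved.
DeBiasio~\cite{debiasio} recently derived the same bound from a new proof based on cuts.
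Other recent algorithms relax the problem: Nir and Peleg~\cite{nir} compute near-equitable colorings, and Kuchukova, Perkins, and Povill~\cite{kpp} sample equitable colorings when $k>2\Delta$.

Without the balance requirement, a $(\Delta+1)$-coloring is found greedily in linear time.
With it, the known bound exceeds the size of a $\Delta$-regular input by a factor of $n$.
We show that a polylogarithmic factor is enough.

\smallskip
\noindent\textbf{Our results.}
Our main result, Theorem~\ref{thm:main}, is an algorithm that equitably $k$-colors any graph with $\Delta<k$ in expected time $\bigO{n+m\log k\log n}$.
Its output is always correct; only the running time is random.
Applied to the complement, it finds the clique factors promised by the Hajnal--Szemer\'edi theorem in time near-linear in the input (Corollary~\ref{cor:factor}).

The algorithm of~\cite{kkms} performs up to $n$ repairs, each of which may examine the whole graph.
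We show that the cost of a repair can be made inversely proportional to the number $t$ of uncolored vertices, so that the costs form a harmonic sum.
Goel, Kapralov, and Khanna~\cite{gkk} used this scheme for perfect matchings in regular bipartite graphs.
Three ingredients make it work here.
First, while at most half of the colors have been reached from the deficient classes, a random guess reaches another one with probability $\Omega(t/n)$, and the resulting recoloring sequences are short.
Second, $t$ uncolored vertices compensate for an excess of $\Theta(tk/n)$ in the maximum degree, so the set of reached colors only has to be approximately closed, and sampling achieves this.
Third, the hardest exchange is handled without recursion: we try to trade two chosen vertices for uncolored ones, and each failed attempt halves the number of colors under consideration.

The exchanges themselves, and the idea of counting vertices with a single neighbor in a class, come from the proofs of Kierstead and Kostochka~\cite{kk} and of~\cite{kkms}.
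Lemmas~\ref{lem:charge} and~\ref{lem:pairs} are quantitative forms of their two counting arguments.
Bernshteyn and Conley~\cite{bc} used related local moves to prove a measurable version of the theorem.
Section~\ref{sec:few}, which treats the last $\bigO{\log k}$ vertices, is the repair procedure of~\cite{kkms} as presented in~\cite{survey}; we include a proof so that the paper is self-contained.

\smallskip
\noindent\textbf{Notation and Terminology.}
Graphs are simple and are given by adjacency lists.
We write $[k]=\{1,\dots,k\}$, and $d_X(y)$ denotes the number of neighbors of $y$ in the set $X$.
Logarithms are in base two.
We work on a word RAM with $\bigO{\log n}$-bit words that can draw a uniform integer from a given range in constant time.

\section{Partial colorings and two counting lemmas}
\label{sec:count}

In Sections~\ref{sec:count} to~\ref{sec:few} we assume that $k\ge2$, that $\Delta(G)<k$, and that $G$ has $n=ks$ vertices for an integer $s\geq 1$.
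A \emph{partial coloring} is a family $V_1,\dots,V_k$ of disjoint independent sets, each of size at most $s$.
For a set $S$ of colors, let $V_S=\bigcup_{\alpha\in S}V_\alpha$.
A color $\alpha$ is \emph{full} if $|V_\alpha|=s$ and \emph{open} otherwise.
It is \emph{free} for a vertex $y\notin V_\alpha$ if $y$ has no neighbor in $V_\alpha$.
A vertex $z\in V_\alpha$ \emph{blocks} $y$ if it is the only neighbor of $y$ in $V_\alpha$.
We also keep a set $P$ of uncolored vertices, called the \emph{pool}.

\begin{observation}
\label{obs:data}
After $\bigO{nk}$ preprocessing time, the color of a vertex, or its membership in the pool, can be changed in $\bigO{k}$ time, and each of the following takes constant time:
\begin{enumerate}
\item finding the number of neighbors of $y$ in $V_\alpha$, and the neighbor itself if it is unique;
\item finding a vertex of $V_\beta$, or of $P$, for which $\alpha$ is free, if there is one;
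\item accessing the $i$-th vertex of $V_\beta$ or of $P$.
\end{enumerate}
\end{observation}

\begin{proof}
For each pair $(y,\alpha)$, store the number of neighbors of $y$ in $V_\alpha$ and the sum of their indices.
Keep each class and the pool in an array.
For each of these sets and each color $\alpha$, keep a doubly linked list of the members for which $\alpha$ is free, with a pointer from $(y,\alpha)$ to the corresponding entry.
A change at $y$ affects the $k$ pairs of $y$ and at most two pairs of each of its neighbors.
\end{proof}

A \emph{move} $y\to\alpha$ gives color $\alpha$ to $y$, and must result in a partial coloring.
A sequence of moves \emph{touches} the colors that gain or lose a vertex in it.
A \emph{relay} for $\alpha$ is a sequence of moves of colored vertices that puts no vertex into $V_\alpha$ and leaves $\alpha$ open.
Thus the empty sequence is a relay for any open color.
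A relay remains valid if we only modify classes other than $V_\alpha$ and those it touches.
The following two rules are immediate from the definitions.

\begin{observation}
\label{obs:rules}
Let $Q$ be a relay for $\alpha$, and let $y$ be a vertex that is uncolored or whose color is not touched by $Q$.
\begin{itemize}
\item[(R1)] If $\alpha$ is free for $y$, then $Q$ can be followed by $y\to\alpha$.
\item[(R2)] If $z\in V_\gamma$ blocks $y$, $\alpha$ is free for $z$, and $Q$ does not touch $\gamma$, then $Q$ can be followed by $z\to\alpha$ and $y\to\gamma$.
\end{itemize}
If $y$ is colored, the longer sequence is a relay for the color of $y$.
Otherwise it colors one more vertex.
\end{observation}

Our first lemma measures how often these rules apply at a given color $\gamma$.

\begin{lemma}
\label{lem:charge}
Let $R$ be a set of $a$ colors, $\gamma\in R$, $Y\subseteq V(G)\setminus V_R$, and $c\ge0$ a real number such that $d_{Y\cup V_R}(z)\le a-1+c$ for every $z\in V_\gamma$.
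Let $f$ be the number of vertices of $Y$ for which $\gamma$ is free.
For $z\in V_\gamma$, let $\mu(z)$ be the number of colors of $R$ that are free for $z$, let $\iota(z)$ be the number of vertices of $Y$ that $z$ blocks, and let
\[
g(z)=\max\left\{0,\ \min\left\{\mu(z),\ \tfrac12\big(\mu(z)+\iota(z)-c\big)\right\}\right\}.
\]
Then $f+\sum_{z\in V_\gamma}g(z)\ge|Y|-cs$.
\end{lemma}

\begin{proof}
A vertex $z\in V_\gamma$ has neighbors in $a-1-\mu(z)$ classes of $R$, so $d_Y(z)\le c+\mu(z)$.
Let each of the $|Y|-f$ vertices of $Y$ that has a neighbor in $V_\gamma$ split one unit of charge evenly among these neighbors.
Then $z$ receives $1$ from each vertex that it blocks and at most $1/2$ from every other neighbor in $Y$.
Its charge is therefore at most $\min\{d_Y(z),(d_Y(z)+\iota(z))/2\}\le c+g(z)$.
Summing over the at most $s$ vertices of $V_\gamma$ proves the lemma.
\end{proof}

The second lemma concerns a different exchange, in which two vertices enter a class and one leaves it.
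Fix a nonempty set $\cA$ of colors and a set $B\subseteq V(G)\setminus V_\cA$.
A vertex $y\in B$ is \emph{direct} if some color of $\cA$ is free for it.
A vertex $z\in V_\cA$ that blocks $y$ is \emph{useful} for $y$ if it blocks more than $d_B(y)+1$ vertices of $B$.
In this case $z$ blocks some $y'\in B$ that is neither equal nor adjacent to $y$.

\begin{lemma}
\label{lem:pairs}
Let $a=|\cA|$ and $0\le c\le a$, and suppose that $d_{B\cup V_\cA}(y)\le a+c-1$ for every $y\in B$.
Then every $y\in B$ that is not direct is blocked by a vertex of $V_\cA$.
Let $\pi(y)=1$ if $y$ is direct, and otherwise let $\pi(y)$ be the fraction of its blockers in $V_\cA$ that are useful for it.
Then $\sum_{y\in B}\pi(y)\ge|B|-cs$.
\end{lemma}

\begin{proof}
Suppose that $y$ is not direct and has $\sigma(y)\le a$ blockers in $V_\cA$.
It has at least $2a-\sigma(y)$ neighbors in $V_\cA$, so
\[
1\le d_B(y)+1\le\sigma(y)-(a-c)\le\frac{c}{a}\,\sigma(y).
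\]
In particular $\sigma(y)\geq 1$.
Let $\iota(z)$ be the number of vertices of $B$ blocked by $z$.
If $z$ blocks $y$ and is not useful for it, then $\iota(z)\le d_B(y)+1$, and hence $1/\sigma(y)\le c/(a\,\iota(z))$.
Now $\sum_y(1-\pi(y))$ is the sum of $1/\sigma(y)$ over all such pairs $(y,z)$.
Each $z$ lies in at most $\iota(z)$ of these pairs, so it contributes at most $c/a$.
Since $|V_\cA|\le as$, the sum is at most $cs$.
\end{proof}

\section{Reaching half of the colors}
\label{sec:search}

We now describe a procedure \pname{Search}$(S,r)$.
It receives a set $S$ of $b$ colors, at least one of them open, and a number $r>0$; it also has access to an integer $t\geq1$.
The procedure does not change the coloring.
It looks for a sequence of moves within $S$ that colors a vertex of the pool.
Let $\lambda=\ceil{\log(16k)}$.

The procedure keeps an ordered list $R\subseteq S$ of \emph{reached} colors, each with a relay, and maintains the following property:
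\begin{equation}
\label{eq:order}
\text{the relay of $\alpha$ touches only $\alpha$ and colors reached before $\alpha$.}
\end{equation}
Initially $R$ consists of the open colors of $S$, with empty relays, so all colors of $S\setminus R$ are full.
Every later relay comes from an earlier one by (R1) or (R2), and is stored as a pointer and at most two moves.
To \emph{apply} a rule to a vertex $y\in P\cup V_{S\setminus R}$ means the following.
If $y\in P$, the procedure returns the resulting sequence and \emph{succeeds}.
Otherwise, it appends the color of $y$ to $R$, with the resulting relay.

\medskip\noindent\textbf{Growth.}
While $|R|\le b/2$, we perform a \emph{round}.
Let $R_0$ be the list at the start of the round and let $\gamma$ be its last color.
A \emph{trial} draws $y\in P\cup V_{S\setminus R}$ and $\alpha\in R_0$ uniformly and independently.
If $\gamma$ is free for $y$, we apply (R1) to $y$ with the relay of $\gamma$.
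If $y$ is blocked by some $z\in V_\gamma$ and $\alpha$ is free for $z$, we apply (R2) to $y$ with the relay of $\alpha$.
The round ends once it has added $q=\ceil{t/(16s)}$ colors.

In the second case $\alpha\ne\gamma$, so $\alpha$ precedes $\gamma$, and by~\eqref{eq:order} its relay does not touch $\gamma$.
Both applications are thus legal and preserve~\eqref{eq:order}.
A trial takes constant time, because the unreached classes all have the same size.

\medskip\noindent\textbf{Closure.}
Once $|R|>b/2$, we process every color $\alpha\in R$ in order, including those added during this stage.
If $\alpha$ is free for a vertex of $P$, we apply (R1) to that vertex and succeed.
Otherwise, with probability $p=\min\{1,\lambda/r\}$, we \emph{scan} $\alpha$: for each $\beta\in S\setminus R$ such that $\alpha$ is free for some vertex of $V_\beta$, we apply (R1) to one such vertex.
This is the usual random hitting set argument; see, e.g.,~\cite{uy}.

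When all colors of $R$ have been processed, the procedure \emph{stops} and returns $R$ with its relays.
Note that $R$ then contains all open colors of $S$ and that $|S\setminus R|<b/2$.
We say that the procedure \emph{errs} if it stops and some vertex of $P\cup V_{S\setminus R}$ has more than $r$ free colors in $R$.

\medskip
The analysis uses the hypothesis
\begin{equation}
\label{eq:hyp}
\frac t2\le|P|\le t\qquad\text{and}\qquad\Delta\big(G[P\cup V_S]\big)\le b-1+\frac{t}{4s}.
\end{equation}

\begin{lemma}
\label{lem:trial}
If~\eqref{eq:hyp} holds, then every trial applies a rule with probability at least $t/(16(bs+t))$, whatever the outcomes of the earlier trials.
\end{lemma}

\begin{proof}
Let $a=|R_0|$, $Y=P\cup V_{S\setminus R_0}$, and $c=b-a+t/(4s)$.
Then $c\ge a$, since $a\le b/2$, and $|Y|-cs=|P|-t/4\ge t/4$.
By~\eqref{eq:hyp}, Lemma~\ref{lem:charge} applies to $R_0$, $\gamma$, $Y$, and $c$; we use its notation.

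Consider $z\in V_\gamma$ with $g(z)>0$.
As $\mu(z)<a\le c$, we have $g(z)\le\min\{\mu(z),\iota(z)\}$.
Moreover $\mu(z)+\iota(z)>c\ge a$, so the larger of $\mu(z)$ and $\iota(z)$ exceeds $a/2$.
Hence $\mu(z)\iota(z)\ge a\,g(z)/2$, and this is trivial if $g(z)=0$.
The number of pairs $(y,\alpha)\in Y\times R_0$ that pass one of the two tests of a trial is therefore
\[
af+\sum_{z\in V_\gamma}\mu(z)\iota(z)\ \ge\ \frac a2\Big(f+\sum_{z\in V_\gamma}g(z)\Big)\ \ge\ \frac{at}{8}.
\]
So far the round has added at most $q-1<t/(16s)$ colors, and their vertices lie in fewer than $at/16$ pairs.
Thus at least $at/16$ passing pairs remain among the at most $a(bs+t)$ pairs from which the trial draws.
\end{proof}

\begin{lemma}
\label{lem:search}
Suppose that~\eqref{eq:hyp} holds and let $\ell=1+bs/t+b\lambda/r$.
Then \pname{Search}$(S,r)$ runs in expected time $\bigO{b\ell}$, the longest sequence that it builds has expected length $\bigO{\ell}$, and it errs with probability at most $b/(16k)$.
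\end{lemma}

\begin{proof}
The growth stage applies at most $b$ rules, so by Lemma~\ref{lem:trial} it makes $\bigO{b(1+bs/t)}$ trials in expectation.
It has at most $1+b/(2q)\le1+8bs/t$ rounds.
Every sequence built in a round extends the relay of a color of $R_0$, so a round increases the maximum length by at most two.
The closure stage makes at most $bp\le b\lambda/r$ scans in expectation.
Each takes $\bigO{b}$ time and increases the maximum length by at most one.
This proves the first two claims.

If the procedure stops, no vertex of $P$ has a free color in $R$.
Fix $\beta\in S$, and consider the processed colors that are free for some vertex of $V_\beta$.
If $\beta$ is never reached and there are more than $r$ such colors, then none of the first $\floor r+1$ of them was scanned.
Each decision to scan is independent of the past, so this has probability at most $(1-p)^{\floor r+1}\le e^{-\lambda}\le1/(16k)$.
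A union bound over $\beta$ finishes the proof.
\end{proof}

\section{Many uncolored vertices}
\label{sec:many}

In this section the partial coloring has exactly $t\ge2\log k$ uncolored vertices, and all of them start in the pool.
Our goal is to color one more vertex.
For $i\geq 0$, define
\[
r_i=\Big(\frac34\Big)^i\frac{t}{16s},\qquad\text{so that}\qquad\sum_{i\ge0}r_i=\frac{t}{4s}.
\]
To \emph{set aside} a vertex is to leave it uncolored and outside the pool.

The procedure \pname{Augment} first calls \pname{Search}$([k],r_0)$.
If this call succeeds, we execute its sequence and are done.
Otherwise, let $\cA$ be the returned set, whose relays we keep, and let $a=|\cA|>k/2$, $A=V_\cA$, and $S_1=[k]\setminus\cA$.
We then go through \emph{levels} $i=1,2,\dots$.
At level $i$, let $b_i=|S_i|$ and let $B_i$ be the set $P\cup V_{S_i}$ at the start of the level.

\begin{enumerate}
\item \textbf{Choosing an exchange.}
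Repeat the following until a set $Z\subseteq B_i$ and a color $\alpha\in\cA$ are found.
Draw $y\in B_i$ uniformly.
If some $\alpha\in\cA$ is free for $y$, take $Z=\{y\}$.
Otherwise draw a uniform blocker $z\in A$ of $y$, if there is one, and let $\alpha$ be its color.
If $z$ is useful for $y$ with respect to $B_i$, take $Z=\{y,y'\}$, where $y'\in B_i$ is blocked by $z$ and is neither equal nor adjacent to $y$.

\item \textbf{Releasing $Z$.}
Handle the vertices $x\in Z$ one after the other.
If $x$ is currently in the pool, set it aside.
Otherwise $x$ has a color $\beta\in S_i$; set $x$ aside and call \pname{Search}$(S_i,r_i)$.
If the call succeeds, execute its sequence.
If it stops with a set $R$, give color $\beta$ back to $x$, let $S_{i+1}=S_i\setminus R$, and start level $i+1$.

\item \textbf{Exchanging.}
Once all of $Z$ has been set aside, execute the relay of $\alpha$.
If $Z=\{y,y'\}$ and $z$ is still in $V_\alpha$, uncolor $z$ and give color $\alpha$ to both $y$ and $y'$.
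In every other case, give color $\alpha$ to $y$.
Return all uncolored vertices to the pool and finish.
\end{enumerate}

If a level is abandoned at the second vertex of $Z$, the first one stays aside until the end of the procedure.
The next lemma holds whether or not any search errs.

\begin{lemma}
\label{lem:valid}
We have $b_i<k/2^i$, and there are at most $\ceil{\log k}$ levels.
The inequality $t/2\le|P|\le t$ holds at the start of each level and at each call to \pname{Search}.
If \pname{Augment} finishes, it leaves a partial coloring with $t-1$ uncolored vertices.
\end{lemma}

\begin{proof}
The set $\cA$ contains all open colors, so all colors of $S_1$ are full.
When Step~2 uncolors $x$, the color $\beta$ becomes the only open color of $S_i$.
A successful search uses only colors of $S_i$ and colors one vertex of the pool, so it makes all of them full again.
If the search stops, then $x$ is put back.
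Hence, at the start of every level and of Step~3, all colors of $S_i$ are full, exactly $t$ vertices are uncolored, and the classes of $\cA$ are unchanged.
Also, $P\cup V_{S_i}\subseteq B_i$ throughout level $i$.

A search that stops reaches more than half of its colors, so $b_i<k/2^i$.
A search at level $i$ requires $b_i\ge1$, and thus $i<\log k$; this bounds the number of levels.
At each level, the pool loses at most one vertex before the last search of that level is called, and it loses none after a search stops.
At the moments in the statement it therefore has at least $t-\log k\ge t/2$ vertices.

In Step~3 the relay of $\alpha$ is still valid, since it involves only colors of $\cA$.
After it, $\alpha$ is open and $V_\alpha$ has gained no vertex.
If $Z=\{y\}$, or if $z$ has left $V_\alpha$, then $\alpha$ is free for $y$.
Otherwise, uncoloring $z$ leaves at most $s-2$ vertices in $V_\alpha$, and none of them is adjacent to the nonadjacent vertices $y$ and $y'$.
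In both cases the number of colored vertices goes up by one.
\end{proof}

Let $\rho_i=r_1+\dots+r_{i-1}$, so that $\rho_1=0$.

\begin{lemma}
\label{lem:degrees}
If no search errs before level $i$, then every $y\in B_i$ satisfies
\[
d_{A\cup B_i}(y)\le a+b_i-1+\rho_i\qquad\text{and}\qquad d_{B_i}(y)\le b_i-1+\frac{t}{4s}.
\]
\end{lemma}

\begin{proof}
For $i=1$, the first inequality says that $y$ has degree at most $k-1$.
Suppose that it holds at level $i$, and that the last search of this level stops with $R$ and does not err.
The color $\beta$ given back to $x$ was open, so it belongs to $R$.
Thus $B_{i+1}\subseteq B_i$ is the set $P\cup V_{S_i\setminus R}$ at the time of that search.
Each $y\in B_{i+1}$ then had neighbors in at least $|R|-r_i=b_i-b_{i+1}-r_i$ classes of $R$, and these neighbors lie in $B_i\setminus B_{i+1}$.
Subtracting them gives the first inequality at level $i+1$.

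As the very first search did not err, every $y\in B_i\subseteq B_1$ has at least $a-r_0$ neighbors in $A$.
The second inequality now follows from the first and from $r_0+\rho_i\le t/(4s)$.
\end{proof}

\begin{theorem}
\label{thm:augment}
Given a partial coloring with $t\ge2\log k$ uncolored vertices, stored as in Observation~\ref{obs:data}, one with $t-1$ uncolored vertices can be obtained in expected time $\bigO{(nk/t)\log k}$.
\end{theorem}

\begin{proof}
We first bound the expected time that \pname{Augment} spends until it finishes or some search errs.
Regard the first search as level $0$, with $b_0=k$.
It satisfies~\eqref{eq:hyp}, and by Lemmas~\ref{lem:valid} and~\ref{lem:degrees} so does every later search up to the first error.
For a search at level $i$, the quantity $\ell$ of Lemma~\ref{lem:search} is at most
\[
\ell_i=1+\frac nt\Big(\frac12\Big)^i+16\lambda\,\frac nt\Big(\frac23\Big)^i.
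\]
Running this search and executing one of its sequences takes expected time $\bigO{k\ell_i}$.
With $i=0$, this also pays for the relay in Step~3.

For Step~1 we apply Lemma~\ref{lem:pairs} to $\cA$ and $B_i$ with $c=b_i+\rho_i$.
Its degree condition is given by Lemma~\ref{lem:degrees}, so we only have to check that $c\le a$.
For $i=1$ we have $c=b_1<k/2$.
For $i\ge2$ we have $b_i<k/4$ and $\rho_i\le t/(4s)\le k/4$, so again $c<k/2<a$.
Since $|B_i|-cs=|P|-\rho_is\ge t/4$, each attempt of Step~1 finds an exchange with probability at least $t/(4|B_i|)$.
An attempt inspects the $k$ colors at $y$ and the adjacency lists of $y$ and $z$, which takes $\bigO{k}$ time.
As $|B_i|\le b_is+t$, Step~1 takes expected time $\bigO{k\ell_i}$.

Each level makes at most two searches, and $\bigO{\log k}$ vertices are returned to the pool at the end.
The expected time until termination or the first error is thus at most some
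\[
T=\bigO{k\log k+k\sum\nolimits_{i\le\ceil{\log k}}\ell_i}=\bigO{\frac{nk}{t}\log k}.
\]
By Lemma~\ref{lem:search}, the probability that some search errs is at most
\[
\frac{1}{16k}\Big(k+2\sum_{i\ge1}\frac{k}{2^i}\Big)<\frac14.
\]
Together with Markov's inequality, this shows that \pname{Augment} finishes within time $4T$ with probability at least $1/2$.
If it does not, we undo its changes, which takes $\bigO{T}$ time, and start again.
The expected number of runs is at most two, and the result is correct by Lemma~\ref{lem:valid}.
\end{proof}

\section{Few uncolored vertices}
\label{sec:few}

When $t<2\log k$, the pool is too small for \pname{Augment}, but we can afford to read the whole graph for each remaining vertex.
The following argument is that of~\cite{kkms,survey}, phrased in terms of our two counting lemmas.

\begin{lemma}
\label{lem:few}
Given a partial coloring with $t\ge1$ uncolored vertices, one with $t-1$ uncolored vertices can be obtained deterministically in $\bigO{nk}$ time.
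\end{lemma}

\begin{proof}
We may assume that $t=1$.
Indeed, we can delete the edges at $t-1$ uncolored vertices, put these vertices into open classes, and uncolor them at the end.

We maintain a set $S$ of $b$ colors that contains the only open color $\omega$.
With $v$ denoting the uncolored vertex and $B=V_S\cup\{v\}$, we require the following:
\begin{itemize}
\item[$(*)$] every vertex of $B\setminus V_\omega$ has fewer than $b$ neighbors in $B$, and $\omega$ is free for one of these vertices.
\end{itemize}
Condition $(*)$ holds whenever $\Delta(G[B])<b$, because $V_\omega$ and its neighbors then cover at most $(s-1)b<|B|$ vertices of $B$.
In particular it holds for $S=[k]$.

Starting from $\omega$, apply (R1) within $S$ as long as it reaches a new color.
This gives a list $R$ of $a$ colors with relays satisfying~\eqref{eq:order}.
If a color of $R$ is free for $v$, we are done.
Otherwise $a\ge2$ by $(*)$.
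Let $S'=S\setminus R$, $b'=b-a$, and $B'=V_{S'}\cup\{v\}$.
Every vertex of $B'$ has a neighbor in each class of $R$, so $\Delta(G[B'])<b'$ and $b'\ge1$.

Let $\gamma_1,\gamma_2,\dots$ be the colors of $R$ from last to first.
We examine $\gamma_j$ for $j=1,\dots,b'$, maintaining that $\gamma_j\ne\omega$ and that each of $\gamma_1,\dots,\gamma_{j-1}$ has a vertex with more than $b'$ free colors in $R$.
One of these free colors lies outside $\{\gamma_1,\dots,\gamma_j\}$.
So, by (R1) and~\eqref{eq:order}, every color of $R\setminus\{\gamma_j\}$ has a relay within $R$ that does not touch $\gamma_j$.

Suppose that some $z\in V_{\gamma_j}$ has a free color in $R$ and blocks some $y\in B'$.
We execute the sequence given by (R2).
If $y=v$, we are done.
Otherwise the former color of $y$ is now the open one, and we continue with $S'$, which satisfies $(*)$.
If there is no such $z$, apply Lemma~\ref{lem:charge} with $Y=B'$ and $c=b'$.
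Here $f=0$ and $|Y|-cs=1$, so some $z\in V_{\gamma_j}$ has $\mu(z)>0$ and $\mu(z)+\iota(z)>b'$.
By assumption $\iota(z)=0$, so $\mu(z)>b'$.
This also gives $a\ge b'+2$, so $\gamma_{j+1}\neq\omega$, and we can go on.

It remains to treat the case where all colors of $L=\{\gamma_1,\dots,\gamma_{b'}\}$ have been examined.
Let $X\subseteq S'$ be the smallest set containing every color of $S'$ that is free for a vertex of $D=V_X\cup\{v\}$.
Each vertex of $D$ has a neighbor in every class of $S\setminus X$, so it has at most $b'+|X|-1$ neighbors in $V_L\cup D$.
Apply Lemma~\ref{lem:pairs} to $L$ and $D$ with $c=|X|\le b'$.
No vertex is direct and $|D|-cs=1$, so there are distinct nonadjacent $y,y'\in D$ blocked by the same $z\in V_\gamma$, with $\gamma\in L$.
Since $\gamma$ was examined, $z$ has no free color in $R$.
Hence $d_{B'}(z)\le b'$, and the relay of $\gamma$ does not move $z$.

If $y\ne v$, uncolor $y$, and color $v$ by shifting vertices along a chain of distinct colors of $X$ that ends at the former color of $y$; such a chain exists by the definition of $X$.
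Then execute the relay of $\gamma$, uncolor $z$, and give color $\gamma$ to $y$.
We continue with $S'\cup\{\gamma\}$, where $\gamma$ is open and $z$ is uncolored.
The new set $B$ consists of $B'$ and a subset of the original class $V_\gamma$.
A vertex of $B'$ has neighbors in the $a-1$ other original classes of $R$, so it has at most $b'$ neighbors in the new $B$.
The same bound holds for $z$, and $\gamma$ is free for $y'$.
Thus $(*)$ holds again.

For the running time, building $R$ and executing a relay take $\bigO{ak}$ time.
At most $a$ colors are examined, each in $\bigO{n}$ time.
In the last case $b'<a$.
There, $X$ is found in $\bigO{b'k}$ time, and a useful blocker is found in $\bigO{|D|k}=\bigO{b'n}$ time by computing all degrees in $G[D]$ and the number of vertices of $D$ that each vertex blocks.
An iteration therefore takes $\bigO{an}$ time, and it either finishes or removes at least $a-1\ge a/2$ colors from $S$.
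The total is $\bigO{nk}$.
\end{proof}

\section{A near-linear time algorithm}
\label{sec:main}

We now drop the assumption that $k$ divides $n$.
The previous two sections already suffice when the average degree is proportional to $k$.

\begin{lemma}
\label{lem:dense}
If $n\ge k\ge2$ and $\Delta(G)<k$, then $G$ can be equitably $k$-colored in expected time $\bigO{nk\log k\log n}$.
\end{lemma}

\begin{proof}
Add a disjoint clique on fewer than $k$ vertices to make the order divisible by $k$.
This at most doubles $n$, and deleting the clique at the end removes at most one vertex from each class.
Start with all vertices uncolored.
Apply Theorem~\ref{thm:augment} while $t\ge2\log k$, and Lemma~\ref{lem:few} afterwards.
The expected time is $\bigO{\sum_{t=1}^{n}(nk/t)\log k+nk\log k}$, as claimed.
\end{proof}

For sparser graphs we use Lemma~\ref{lem:dense} only on the vertices of large degree, and insert the others directly.

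\begin{theorem}
\label{thm:main}
There is a Las Vegas algorithm that, given a graph $G$ with $n$ vertices and $m$ edges and an integer $k>\Delta(G)$, finds an equitable $k$-coloring of $G$ in expected time $\bigO{n+m\log k\log n}$.
In particular, the expected time is $\bigO{n+m\log^2n}$.
\end{theorem}

\begin{proof}
The cases $k=1$ and $k\ge n$ are trivial, so let $2\le k<n$.
Call a vertex \emph{heavy} if its degree is at least $k/8$, and \emph{light} otherwise.
The number $h$ of heavy vertices satisfies $hk\le16m$.
If $h>n/16$, then $nk=\bigO{m}$ and Lemma~\ref{lem:dense} proves the theorem.
Assume that $h\le n/16$.

We first color the heavy vertices, and never recolor them.
If $h\le k$, they get distinct colors.
Otherwise we apply Lemma~\ref{lem:dense} to the subgraph they induce, in expected time $\bigO{m\log k\log n}$; each class then has at most $2h/k\le n/(8k)$ of them.
Next, give each color a \emph{capacity} of $\floor{n/k}$ or $\ceil{n/k}$, so that the capacities sum to $n$ and the larger value goes first to the colors with no heavy vertex.
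No capacity is exceeded at this point.

We claim that, if a color $\omega$ is below capacity and has $j$ heavy vertices, then $jk\le17n/32$.
If $h>k$, then $jk\le n/8$.
Otherwise $j\le1$, and the claim is clear unless $j=1$ and $n<2k$.
In that case $\omega$ has capacity two, and hence so do all $k-h$ colors with no heavy vertex.
This gives $n>2k-h$, so $k<17n/32$.

We now color one more light vertex per step, keeping the coloring proper and within the capacities.
Let $\omega$ be below capacity and let $v$ be an uncolored vertex of minimum degree.
If $v$ has no neighbor in $V_\omega$, it gets color $\omega$.
Otherwise, call a vertex $y$ \emph{suitable} if it is light, has no neighbor in $V_\omega$, and does not lie in a class that contains a neighbor of $v$.
By the claim and $|V_\omega|<n/k$, at most $17n/32+n/8$ vertices have a neighbor in $V_\omega$.
The classes that contain a neighbor of $v$ have at most $(k/8)\ceil{n/k}\le n/4$ vertices in total, and at most $n/16$ vertices are heavy.
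Thus at least $n/32$ vertices are suitable.
We sample vertices uniformly until we find a suitable $y$, and give it color $\omega$.
If $y$ was already colored, then $v$ takes its former color.

The vertices are sorted by degree once, in $\bigO{n}$ time.
In each step, marking the colors of the neighbors of $v$ takes $\bigO{1+\deg v}$ time.
We charge this to the vertex that becomes colored in the step, whose degree is at least that of $v$.
Testing a random vertex takes expected time $\bigO{1+m/n}$, and the expected number of tests is at most $32$.
By Wald's identity, all steps together take expected time $\bigO{n+m}$.
At the end every class is at its capacity, so the coloring is equitable.
\end{proof}

If $k>8\Delta$, there is no heavy vertex and the expected time is $\bigO{n+m}$.
So, for $\Delta\ge2$, the factor $\log k$ in Theorem~\ref{thm:main} can be replaced by $\log\Delta$.

\begin{corollary}
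\label{cor:factor}
Let $r$ divide $n$, and let $H$ be an $n$-vertex graph of minimum degree at least $(1-1/r)n$.
A partition of $V(H)$ into cliques of size $r$ can be found in expected time $\bigO{n^2\log^2n}$, where the implied constant does not depend on $r$.
\end{corollary}

\begin{proof}
The complement of $H$ has maximum degree less than $k=n/r$, and the classes of an equitable $k$-coloring of it are the desired cliques.
\end{proof}

\section{Final Remarks}

We have shown that the colorings guaranteed by the Hajnal--Szemer\'edi theorem can be found within a polylogarithmic factor of the time taken by greedy coloring.
A similar bound was recently obtained for Vizing's theorem on edge colorings~\cite{vizing}.

We leave three questions.
The first is whether near-linear time is possible deterministically, since our algorithm relies on sampling to avoid reading the graph during a repair.
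The second is whether the logarithms can be removed; one comes from the harmonic sum and the other from the closure stage.
Finally, an ordinary $(\Delta+1)$-coloring can be computed in $\widetilde{\mathcal O}(n^{3/2})$ time with query access to the graph~\cite{ack}, which is sublinear on dense inputs.
We do not know whether such a coloring can also be made equitable within this bound.

\end{document}
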